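\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark*}[theorem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wrho}{\widetilde\rho}

\begin{document}

\title{A short proof of the free Ryll-Nardzewski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Curran's theorem that, for an infinite sequence in a tracial W$^*$-probability space, quantum exchangeability, quantum spreadability, and freeness with identical distribution over the tail algebra are equivalent. Spreading a sequence along free partitions of unity makes it free over the ambient von Neumann algebra, and one $L^2$ estimate turns this into freeness over the tail algebra. No cumulants, non-crossing partitions or ergodic theorems are used.
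\end{abstract}

\maketitle

\section*{Introduction}

By de Finetti's theorem, an infinite sequence of random variables whose law is unchanged by permutations is conditionally i.i.d. Ryll-Nardzewski \cite{rn} reached the same conclusion assuming only that the law is unchanged by passing to subsequences. Both results have counterparts in free probability. K\"ostler and Speicher \cite{ksp} found that invariance under Wang's quantum permutations \cite{wang} characterizes identically distributed sequences which are free with amalgamation. Curran \cite{cur} then introduced quantum increasing sequences, and proved the following theorem (the definitions are recalled in Sections \ref{background}--\ref{invariant}).

\begin{maintheorem}[Curran]\label{main}
Let $C$ be a unital $*$-algebra, let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\rho_i:C\to M$, $i\in\N$, be unital $*$-homomorphisms. The following conditions on the sequence $(\rho_i)_{i\in\N}$ are equivalent.
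\begin{enumerate}
\item[(i)] It is quantum exchangeable.
\item[(ii)] It is quantum spreadable.
\item[(iii)] It is free and identically distributed with respect to the $\tau$-preserving conditional expectation $E$ onto its tail algebra $B$.
\end{enumerate}
\end{maintheorem}

The equivalence of (i) and (iii) goes back to \cite{ksp} for single variables, where the state need not be tracial, and to \cite{cur3} for general $C$; see also \cite{dkw}. In \cite{ksp} and \cite{cur}, the implication (iii) $\Rightarrow$ (i) is obtained from operator-valued free cumulants. Curran proves (i) $\Rightarrow$ (ii) by an explicit and rather long construction of a quantum permutation extending a given quantum increasing sequence. For (ii) $\Rightarrow$ (iii) he computes all joint moments of a family of free projections by M\"obius inversion, identifies each nested expectation $E^{(\sigma)}$ as a limit of ergodic averages, and recognizes the moment-cumulant formula in the result. J\'oziak \cite{joz} later gave a group-theoretic explanation of the link between (i) and (ii), by showing that quantum increasing sequences generate the quantum permutation groups. That result ultimately relies on subfactor theory.

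The purpose of this paper is to prove Theorem \ref{main} directly from the definition of freeness. We keep Curran's free projections, but we do not compute their moments. If $A_1,\dotsc,A_k$ are free, then the algebras $M\otimes A_j$ are free over $M$. So if the $j$-th variable is spread over a block of $n$ indices by a partition of unity in $A_j$, the new variables are free over $M$, \emph{whatever the original sequence was}. Their $M$-valued expectations are averages over the blocks, and these lie within $O(n^{-1/2})$ of the $B$-valued expectations. For a quantum spreadable sequence the distribution has not changed, and freeness over $B$ follows. This observation replaces all of the combinatorics in (ii) $\Rightarrow$ (iii). The other two implications reduce to centering a word and to writing down a $2\times2$ block matrix.

Besides the choice of projections, we take from \cite{cur} the argument for inserting coefficients from $B$ into the invariance relation, which is itself adapted from \cite{ksp}. It is given in full in Lemma \ref{tail}. Apart from basic facts on tracial von Neumann algebras, nothing is used without proof.

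The paper is arranged as follows. Section \ref{background} fixes notation. Section \ref{injections} introduces quantum injections, which include both quantum permutations and quantum increasing sequences. In Section \ref{invariant} we prove (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii), and in Section \ref{converse} we prove (ii) $\Rightarrow$ (iii).

\section{Background and notations}\label{background}

\begin{remark*}\textbf{Notations.}
Throughout, $C$, $(M,\tau)$ and $(\rho_i)_{i\in\N}$ are as in Theorem \ref{main}. We put
\[
M_{>n}=W^*\bigl(\{\rho_i(c): c\in C,\ i>n\}\bigr),\qquad B=\bigcap_{n\ge0}M_{>n}.
\]
For $x\in M$, the conditional expectation $E[x]$ is the unique element of $B$ such that $\tau(bE[x])=\tau(bx)$ for all $b\in B$. We write $\|x\|_2=\tau(x^*x)^{1/2}$, and recall that
\begin{equation}\label{holder}
|\tau(xhy)|\le\|x\|\,\|h\|_2\,\|y\|\qquad(x,h,y\in M).
\end{equation}
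Let $C*B$ be the algebraic unital free product, and let $\wrho_i:C*B\to M$ be the $*$-homomorphism which equals $\rho_i$ on $C$ and the identity on $B$.
\end{remark*}

\begin{remark*}\textbf{Freeness with amalgamation.}
A tuple $(j_1,\dotsc,j_m)$ is \emph{alternating} if $j_r\ne j_{r+1}$ for $1\le r<m$. The sequence $(\rho_i)$ is \emph{free} with respect to $E$ if
\[
E[\wrho_{j_1}(\beta_1)\dotsb\wrho_{j_m}(\beta_m)]=0
\]
whenever $(j_1,\dotsc,j_m)$ is alternating and $\beta_1,\dotsc,\beta_m\in C*B$ satisfy $E[\wrho_{j_r}(\beta_r)]=0$ for every $r$. It is \emph{identically distributed} with respect to $E$ if $E\circ\wrho_i$ does not depend on $i$. In that case we call $\beta\in C*B$ \emph{centered} if $E[\wrho_i(\beta)]=0$.
\end{remark*}

\section{Quantum injections}\label{injections}

\begin{definition}
Let $k\le n$, and let $u=(u_{ij})$ be an $n\times k$ matrix of projections in a unital C$^*$-algebra $A$, each of whose columns sums to $1$. We call $u$
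\begin{enumerate}
\item a \emph{quantum injection} if $u_{ij}u_{ij'}=0$ for all $i$ and all $j\ne j'$;
\item a \emph{magic unitary} if $k=n$ and each row sums to $1$;
\item a \emph{quantum increasing sequence} if $u_{ij}u_{i'j'}=0$ whenever $j<j'$ and $i\ge i'$.
\end{enumerate}
\end{definition}

Projections with sum $1$ are mutually orthogonal, so magic unitaries are quantum injections. So are quantum increasing sequences, as one sees by taking $i=i'$. An ordinary sequence $l_1<\dotsb<l_k$ gives a quantum increasing sequence over $\C$, namely $u_{ij}=\delta_{i,l_j}$.

Curran \cite[Proposition 2.5]{cur} extends an $n\times k$ quantum increasing sequence to an $n\times n$ magic unitary; related completion problems are studied in \cite{bs}. Since our sequences are infinite, we can afford a larger matrix. It then suffices to imitate the familiar way of completing a doubly substochastic matrix to a doubly stochastic one.

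\begin{proposition}\label{completion}
Let $u$ be an $n\times k$ quantum injection, and let $d$ be the $n\times n$ diagonal matrix with $d_{ii}=1-\sum_ju_{ij}$. Then
\[
w=\begin{pmatrix}u&d\\0&u^t\end{pmatrix}
\]
is a magic unitary of size $n+k$, where $(u^t)_{ji}=u_{ij}$.
\end{proposition}

\begin{proof}
Each $d_{ii}$ is a projection, because the entries in a row of $u$ are orthogonal. The first $n$ rows and the last $n$ columns of $w$ sum to $1$ by the choice of $d$. The first $k$ columns and the last $k$ rows sum to $1$ because the columns of $u$ do.
\end{proof}

\section{Quantum invariant sequences}\label{invariant}

Let $u$ be an $n\times k$ quantum injection over $A$. For $1\le j\le k$, define a map from $C*B$ to the algebraic tensor product $M\otimes A$ by
\[
\rho_j^u(\beta)=\sum_{i=1}^n\wrho_i(\beta)\otimes u_{ij}.
\]
The $j$-th column of $u$ consists of orthogonal projections with sum $1$. Hence $\rho^u_j$ is a unital $*$-homomorphism, and $\rho_j^u(b)=b\otimes1$ for $b\in B$.

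\begin{definition}
The sequence $(\rho_i)$ is \emph{invariant under $u$} if
\begin{equation}\label{inv}
(\tau\otimes\id)\bigl(\rho^u_{j_1}(\beta_1)\dotsb\rho^u_{j_m}(\beta_m)\bigr)
=\tau\bigl(\wrho_{j_1}(\beta_1)\dotsb\wrho_{j_m}(\beta_m)\bigr)1_A
\end{equation}
for all $m\ge1$, all $1\le j_1,\dotsc,j_m\le k$ and all $\beta_1,\dotsc,\beta_m\in C$. It is \emph{quantum exchangeable} if it is invariant under every magic unitary, and \emph{quantum spreadable} if it is invariant under every quantum increasing sequence.
\end{definition}

In \cite{cur} these conditions are stated for the generating matrices of the universal C$^*$-algebras $A_s(n)$ and $A_i(k,n)$. By universality, the two formulations are equivalent.

\begin{proposition}\label{easy}
If $(\rho_i)$ is free and identically distributed with respect to $E$, then it is invariant under every quantum injection $u$. In particular, \textup{(iii)} implies \textup{(i)}.
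\end{proposition}

\begin{proof}
We show by induction on $m$ that, for all $\beta_1,\dotsc,\beta_m\in C*B$,
\[
(E\otimes\id)\bigl(\rho^u_{j_1}(\beta_1)\dotsb\rho^u_{j_m}(\beta_m)\bigr)
=E[\wrho_{j_1}(\beta_1)\dotsb\wrho_{j_m}(\beta_m)]\otimes1.
\]
Applying $\tau\otimes\id$ then gives \eqref{inv}. The case $m=1$ holds because $E[\wrho_i(\beta_1)]$ does not depend on $i$ and the columns of $u$ sum to $1$.

Let $m\ge2$. If $j_r=j_{r+1}$ for some $r$, or if some $\beta_r$ lies in $B$, then two adjacent factors merge on both sides and the induction hypothesis applies. Each $\beta_r$ is the sum of a centered element and an element of $B$. By multilinearity we may therefore assume that $(j_1,\dotsc,j_m)$ is alternating and every $\beta_r$ is centered. The right side is then $0$, and the left side is
\[
\sum_{1\le i_1,\dotsc,i_m\le n}E[\wrho_{i_1}(\beta_1)\dotsb\wrho_{i_m}(\beta_m)]\otimes u_{i_1j_1}\dotsb u_{i_mj_m}.
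\]
If $(i_1,\dotsc,i_m)$ is alternating, the expectation vanishes by freeness. Otherwise $i_r=i_{r+1}$ for some $r$, and $u_{i_rj_r}u_{i_{r+1}j_{r+1}}=0$. So every term is $0$.
\end{proof}

\begin{proposition}\label{exch}
If $(\rho_i)$ is quantum exchangeable, then it is invariant under every quantum injection $u$. In particular, \textup{(i)} implies \textup{(ii)}.
\end{proposition}

\begin{proof}
The magic unitary $w$ of Proposition \ref{completion} satisfies $\rho^w_j=\rho^u_j$ for $1\le j\le k$.
\end{proof}

\section{From quantum spreadability to freeness with amalgamation}\label{converse}

In this section $(\rho_i)$ is assumed to be quantum spreadable. Taking $u_{ij}=\delta_{i,l_j}$ in \eqref{inv} shows that it is spreadable in the ordinary sense: for $l_1<\dotsb<l_k$ and $\beta_1,\dotsc,\beta_m\in C$,
\begin{equation}\label{spread}
\tau\bigl(\wrho_{l_{j_1}}(\beta_1)\dotsb\wrho_{l_{j_m}}(\beta_m)\bigr)
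=\tau\bigl(\wrho_{j_1}(\beta_1)\dotsb\wrho_{j_m}(\beta_m)\bigr).
\end{equation}
We first allow coefficients from $B$, following \cite[Proposition 4.2]{cur}.

\begin{lemma}\label{tail}
For every quantum increasing sequence $u$, equation \eqref{inv} holds for all $\beta_1,\dotsc,\beta_m\in C*B$. In particular, so does \eqref{spread}.
\end{lemma}

\begin{proof}
Let $u$ be of size $n\times k$. The algebra $C*B$ is spanned by words in $C$ and $B$, and $B\subset M_{>n}$. So it is enough to prove that
\begin{equation}\label{coeff}
(\tau\otimes\id)\bigl((x_0\otimes1)\rho^u_{j_1}(c_1)(x_1\otimes1)\dotsb\rho^u_{j_m}(c_m)(x_m\otimes1)\bigr)
=\tau\bigl(x_0\rho_{j_1}(c_1)x_1\dotsb\rho_{j_m}(c_m)x_m\bigr)1_A
\end{equation}
for all $m$, all $c_r\in C$ and all $x_r\in M_{>n}$. Both sides are linear and ultraweakly continuous in each $x_r$ separately. Treating one $x_r$ at a time, we may assume that all of them are words in elements $\rho_{n+s}(c)$ with $c\in C$ and $1\le s\le N$, for some $N$.

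The block diagonal matrix $v=u\oplus I_N$ is a quantum increasing sequence of size $(n+N)\times(k+N)$. It satisfies $\rho^v_j=\rho^u_j$ for $j\le k$, and $\rho^v_{k+s}(c)=\rho_{n+s}(c)\otimes1$. By invariance under $v$, the left side of \eqref{coeff} equals the right side with every $\rho_{n+s}$ replaced by $\rho_{k+s}$. This replacement does not change the right side, by ordinary spreadability along $1<\dotsb<k<n+1<\dotsb<n+N$.
\end{proof}

The next lemma is an elementary instance of the conditional independence of spreadable sequences, for which see \cite{kos}.

\begin{lemma}\label{orth}
The sequence $(\rho_i)$ is identically distributed with respect to $E$. For $\beta\in C*B$, the elements $a_i=\wrho_i(\beta)$ all have the same norm. If $\beta$ is centered, then $\tau(a_i^*a_l)=0$ for $i\ne l$.
\end{lemma}

\begin{proof}
By Lemma \ref{tail}, $\tau\circ\wrho_i$ does not depend on $i$. Applied to $b\beta$ with $b\in B$, this shows that $E[a_i]$ does not depend on $i$. Applied to $(\beta^*\beta)^q$, it shows the same for $\|a_i\|=\lim_{q\to\infty}\tau((a_i^*a_i)^q)^{1/2q}$.

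Let $a$ be an ultraweak cluster point of the bounded sequence $(a_l)$. Since $a_l\in M_{>n}$ for $l>n$, we have $a\in B$. For fixed $i$, the number $\tau(a_i^*a_l)$ is the same for all $l>i$, by \eqref{spread}. It therefore equals $\tau(a_i^*a)=\tau(E[a_i]^*a)$, which is $0$ if $\beta$ is centered. The case $l<i$ follows by conjugation.
\end{proof}

\begin{proof}[Proof of \textup{(ii)} $\Rightarrow$ \textup{(iii)}]
By Lemma \ref{orth}, only freeness remains to be proved. Let $(j_1,\dotsc,j_m)$ be alternating, with entries at most $k$, and let $\beta_1,\dotsc,\beta_m\in C*B$ be centered. Put
\[
x=\wrho_{j_1}(\beta_1)\dotsb\wrho_{j_m}(\beta_m),\qquad K=\max_r\|\wrho_1(\beta_r)\|.
\]
It suffices to show that $\tau(x)=0$. Indeed, $b\beta_1$ is centered for every $b\in B$, so the same result gives $\tau(bx)=0$, and hence $E[x]=0$.

Fix $n\ge2$. Let $A$ be the group von Neumann algebra of the free product of $k$ copies of $\Z/n\Z$, with its canonical trace $\varphi$. Let $p_{1j},\dotsc,p_{nj}$ be the minimal projections in the group algebra of the $j$-th copy. They have sum $1$, and each has trace $1/n$. Thus $p_{ij}-\frac1n$ is a linear combination of nontrivial elements of the $j$-th copy. Since nonempty reduced words have trace $0$,
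\begin{equation}\label{free}
\varphi\bigl((p_{i_1j_1}-\tfrac1n)\dotsb(p_{i_mj_m}-\tfrac1n)\bigr)=0\qquad\text{for all }i_1,\dotsc,i_m.
\end{equation}
As in \cite[Proposition 4.4]{cur}, let $u$ be the $kn\times k$ matrix with $u_{(j-1)n+i,\,j}=p_{ij}$ for $1\le i\le n$, and all other entries $0$. The nonzero entries of each column lie strictly above those of the later columns, so $u$ is a quantum increasing sequence.

Write $a_{ri}=\wrho_{(j_r-1)n+i}(\beta_r)$. In the von Neumann algebra $M\mathbin{\overline\otimes}A$, with trace $T=\tau\otimes\varphi$, consider
\[
y_r=\rho^u_{j_r}(\beta_r)=\sum_{i=1}^na_{ri}\otimes p_{ij_r},\qquad
z_r=\sum_{i=1}^na_{ri}\otimes\bigl(p_{ij_r}-\tfrac1n\bigr).
\]
By Lemma \ref{tail} and by \eqref{free}, respectively,
\[
T(y_1\dotsb y_m)=\tau(x),\qquad T(z_1\dotsb z_m)=0.
\]
Now $y_r-z_r=\bigl(\frac1n\sum_ia_{ri}\bigr)\otimes1$. By Lemma \ref{orth}, the elements $a_{r1},\dotsc,a_{rn}$ have norm at most $K$ and are orthogonal in $L^2(M,\tau)$. The projections $p_{1j_r},\dotsc,p_{nj_r}$ are also mutually orthogonal, so
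\[
\|y_r\|\le K,\qquad\|z_r\|\le2K,\qquad\|y_r-z_r\|_2\le K/\sqrt n.
\]
Replacing the $y_r$ by the $z_r$ one at a time, and using \eqref{holder} for $T$, we obtain
\[
|\tau(x)|\le\sum_{r=1}^m\bigl|T\bigl(z_1\dotsb z_{r-1}(y_r-z_r)y_{r+1}\dotsb y_m\bigr)\bigr|\le\frac{(2K)^m}{\sqrt n}.
\]
Since $n$ is arbitrary, $\tau(x)=0$. Together with Propositions \ref{easy} and \ref{exch}, this proves Theorem \ref{main}.
\end{proof}

\end{document}
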